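\documentclass[a4paper,runningheads]{llncs}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\RRR}{\mathcal{R}}
\newtheorem{observation}{Observation}
\DeclareMathOperator{\bt}{bt}
\DeclareMathOperator{\fobt}{fo-bt}

\title{Simpler Parameterized Algorithms\\ for Book Embedding Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Simpler Parameterized Algorithms for Book Embedding Problems}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$k$-page book embedding} orders the vertices of a graph along a line and splits its edges into $k$ crossing-free sets. Bhore, Ganian, Montecchiani, and N\"ollenburg proved that minimizing $k$ is fixed-parameter tractable in the vertex cover number $\tau$, whether or not the order is prescribed, and also in the pathwidth of a prescribed order. Each of their three theorems has its own proof. We derive all three, with the stated running times or better, from one elementary observation: an endpoint of an edge can slide to the right, up to the next cover vertex, without changing which earlier edges it crosses. When the order is free, the same observation reduces the dependence on $\tau$ from doubly exponential to $2^{\mathrm{poly}(\tau)}$.
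\end{abstract}

\section{Introduction}

A \emph{$k$-page book embedding} of a graph $G$ consists of a linear order $\prec$ of the vertices and an assignment of the edges to $k$ \emph{pages}, such that no page holds two edges $ac$ and $bd$ with $a\prec b\prec c\prec d$. The least possible $k$ is the \emph{book thickness} $\bt(G)$. If $\prec$ is prescribed, the least possible $k$ is written $\fobt(G,\prec)$. The associated decision problems are \textsc{Book Thickness} and \textsc{Fixed-Order Book Thickness}. The former is NP-complete for two pages~\cite{BK,CLR}, and the latter for four~\cite{Unger}.

Bhore, Ganian, Montecchiani, and N\"ollenburg~\cite{BGMN} gave three fixed-parameter algorithms for these problems. Let $G$ have $n$ vertices and vertex cover number $\tau$, and let $\kappa$ be the pathwidth of $(G,\prec)$. Their Theorems~1 and~2 solve the fixed-order problem in time $2^{\bigoh(\tau^3)}\cdot n$ and $\kappa^{\bigoh(\kappa^2)}\cdot n$. Their Theorem~3 solves \textsc{Book Thickness} in time $\bigoh(\tau^{\tau^{\bigoh(\tau)}}+2^\tau\cdot n)$.

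Liu, Chen, Huang, and Wang re-analyzed the two fixed-order algorithms and obtained the bounds $2^{\bigoh(\tau^2\log\tau)}\cdot n$~\cite{LiuVC} and $2^{\bigoh(\kappa^2)}\cdot n$~\cite{LiuPW}. Liu, Li, and Huang~\cite{LiuKernel} gave exponential kernels in $\tau$ for several kinds of linear layouts.\footnote{We did not have the texts of \cite{LiuVC,LiuPW,LiuKernel} at hand. They are described from memory and, for \cite{LiuPW}, from the account in~\cite{Agrawal}.} \textsc{Book Thickness} is now also known to be fixed-parameter tractable in the vertex integrity~\cite{DFGS} and in the treedepth~\cite{SNP}. These two generalizations use Ramsey arguments and do not recover the running time above.

\smallskip\noindent\textbf{Our Results.}
We give short, self-contained proofs that an embedding with the fewest pages can be computed:
\begin{enumerate}
\item for \textsc{Fixed-Order Book Thickness}, in time $2^{\bigoh(\tau^3)}\cdot n$;
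\item for \textsc{Fixed-Order Book Thickness}, in time $2^{\bigoh(\kappa^2)}\cdot n$; and
\item for \textsc{Book Thickness}, in time $2^{\bigoh(\tau^4\log\tau)}+\bigoh(\tau\cdot n)$.
\end{enumerate}
These statements imply all three theorems of~\cite{BGMN} and their corollary.

The common tool is the \emph{shadow} of an edge, obtained by sliding one endpoint to the right. An edge and its shadow cross the same earlier edges (Observation~\ref{obs:slide}). Results~1 and~2 follow from a single sweep that remembers which shadows are crossed on which pages. Its update is a set union. It replaces the two dynamic programs of~\cite{BGMN}, along with their separate correctness proofs and the auxiliary statements on important edges and visibility vectors. For Result~3, we keep the rightmost edge for each shadow and page, and the same observation lets us put back all other vertices independently of each other. This replaces the pigeonhole argument on page patterns, the $K_{2,3}$ obstruction, and the vertex duplication of~\cite{BGMN}. No kernel is needed, which is why one exponential disappears. All earlier bounds for this case that we know of are at least doubly exponential; see the discussion in~\cite{DFGS}.

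Several ingredients are borrowed. Sweeping along the order and tracking which cover vertices or guards remain reachable on each page is the approach of~\cite{BGMN}, and Observation~\ref{obs:bound} is also theirs. Storing one set of colors per class of equivalent objects is the usual way to color graphs of bounded clique-width~\cite{KR,Lampis}. Grouping the vertices outside a cover by neighborhood is standard~\cite{BGMN,Fellows}. Klemz and Sieper~\cite{KS} guess the drawing of a small core and then insert the remaining vertices, in the setting of constrained level planarity.

Section~\ref{sec:prelim} introduces shadows. Section~\ref{sec:fixed} proves Results~1 and~2, Section~\ref{sec:free} proves Result~3, and Section~\ref{sec:concl} concludes. One additional statement, marked (*), sharpens two of the running times. It is proved in the appendix and is not used elsewhere.

\section{Preliminaries}\label{sec:prelim}

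Let $G=(V,E)$ be a simple graph with at least one edge, and let $[k]=\{1,\dots,k\}$. Given an order $v_1\prec\dots\prec v_n$, we identify $v_i$ with the point $i$ of the real line. A \emph{chord} is a pair of distinct points of this line, so every edge is a chord. Two chords \emph{cross} if they can be written as $ac$ and $bd$ with $a<b<c<d$. An assignment of some edges to pages in $[k]$ is \emph{valid} if no two crossing edges share a page.

A \emph{vertex cover} is a vertex set that meets every edge, and $\tau$ is the minimum size of one. For $i\in[n+1]$, the \emph{guard set} $P_i$ consists of the vertices $v_j$ with $j<i$ that have a neighbor $v_q$ with $q\ge i$. The \emph{pathwidth} of $(G,\prec)$ is $\kappa=\max_i|P_i|$. Note that $|E|\le\tau n$ and $|E|\le\kappa n$.

A minimum vertex cover can be found in time $2^{\bigoh(\tau)}+\bigoh(\tau n)$ by textbook methods~\cite{Cygan}. (A maximal matching gives a cover of size $s\le2\tau$. All vertices of degree above $s$ must be taken. At most $s^2$ edges then remain, and we branch on their endpoints to depth $s$.)

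\begin{observation}[\cite{BGMN}]\label{obs:bound}
For every order $\prec$ we have $\fobt(G,\prec)\le\min\{\tau,\kappa\}$.
\end{observation}

\begin{proof}
The edges split into $\tau$ stars, and a star needs only one page. For the second bound, go from left to right. Whenever $v_i\in P_{i+1}$, give $v_i$ a page in $[\kappa]$ that no other member of $P_{i+1}$ has. Put each edge on the page of its left endpoint. If $v_av_c$ and $v_bv_d$ are edges with $a<b<c<d$, then $v_a,v_b\in P_{b+1}$, so their pages differ.\qed
\end{proof}

Fix an order and an arbitrary set $C\subseteq V$; later $C$ will be either a vertex cover or empty. The \emph{stops} are the $|C|+1$ points $c-\frac12$ with $c\in C\cup\{n+1\}$. For a vertex $u\notin C$, let $u^*$ be the first stop to the right of $u$. The interval $[u,u^*]$ contains no vertex of $C$.

An edge is \emph{inner} if both its endpoints are in $C$. The \emph{tip} of any other edge is its rightmost endpoint outside $C$. The \emph{shadow} of an edge $f=xu$ with tip $u$ is the chord $f^*=xu^*$. An inner edge is its own shadow.

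\begin{observation}\label{obs:slide}
Let $f$ be an edge with tip $u$, and let $e$ be an edge that is inner or has its tip strictly left of $u$. Then $e$ crosses $f$ if and only if $e$ crosses $f^*$.
\end{observation}

\begin{proof}
Each endpoint of $e$ is in $C$ or strictly left of $u$, and hence outside $[u,u^*]$. So $u$ and $u^*$ have the same position relative to both endpoints of $e$.\qed
\end{proof}

\section{Algorithms for \textsc{Fixed-Order Book Thickness}}\label{sec:fixed}

Let $G$, $\prec$, $C$, and $k$ be given. We split $E$ into \emph{batches} $F_1,\dots,F_N$. First, each inner edge forms a batch of its own. Then, for each $u\notin C$ from left to right, the edges with tip $u$ form a batch, which may be empty. Write $E_i=F_1\cup\dots\cup F_i$ and $F_i^*=\{f^*\mid f\in F_i\}$. The algorithm assigns one batch at a time. After batch $i$, it only remembers how the assigned edges cross a small set $T_i$ of chords.

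\begin{lemma}\label{lem:sweep}
Suppose we are given sets $T_0,\dots,T_N$ of chords such that, for all $i\in[N]$,
\begin{equation}\label{eq:cond}
\text{every chord of $T_i\cup F_i^*$ that crosses an edge of $E_{i-1}$ lies in $T_{i-1}$.}
\end{equation}
If all $F_i$ and $T_i$ have size at most $w$, then in time $2^{\bigoh(kw)}\cdot N$ we can find a valid assignment $E\to[k]$ or report that there is none.
\end{lemma}

\begin{proof}
For an assignment $\alpha$ of some edges to pages, define its \emph{record}
\[
R_i(\alpha)=\{(s,p)\in T_i\times[k]\mid s\text{ crosses an edge $e$ with }\alpha(e)=p\}.
\]
Let $\RRR_i=\{R_i(\alpha)\mid\alpha\colon E_i\to[k]\text{ is valid}\}$. Then $\RRR_0=\{\emptyset\}$, and a solution exists exactly if $\RRR_N$ is nonempty. For valid $\alpha\colon E_{i-1}\to[k]$ and $\beta\colon F_i\to[k]$ we have:
\begin{itemize}
\item[(a)] $\alpha\cup\beta$ is valid if and only if $(f^*,\beta(f))\notin R_{i-1}(\alpha)$ for all $f\in F_i$;
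\item[(b)] $R_i(\alpha\cup\beta)=\bigl(R_{i-1}(\alpha)\cap(T_i\times[k])\bigr)\cup R_i(\beta)$.
\end{itemize}
Indeed, by~\eqref{eq:cond}, a chord $s\in T_i\cup F_i^*$ crosses an edge that $\alpha$ puts on page $p$ exactly if $(s,p)\in R_{i-1}(\alpha)$. This gives (b). It also gives (a), since $f\in F_i$ and $f^*$ cross the same edges of $E_{i-1}$: either $f=f^*$ is inner, or Observation~\ref{obs:slide} applies.

The test in (a) and the formula in (b) use $\alpha$ only through its record. We therefore obtain $\RRR_i$ by applying them to every pair of a record in $\RRR_{i-1}$ and a valid $\beta$. There are at most $2^{kw}\cdot k^w$ pairs, and each takes time polynomial in $kw$. With each new record we store one pair that produced it. Following these pairs back from $\RRR_N$ yields a solution.\qed
\end{proof}

\subsection{Parameterization by the Vertex Cover Number}\label{sec:vc}

Let $C$ be a minimum vertex cover. There are at most $n+\tau^2$ batches, each of size at most $\tau$. Let $T$ be the set of chords that join a vertex of $C$ to a stop or to another vertex of $C$, so $|T|\le2\tau^2$. Every shadow lies in $T$. Hence~\eqref{eq:cond} holds with $T_i=T$ for all $i$. We apply Lemma~\ref{lem:sweep} for $k=1,2,\dots$ until it succeeds, which happens for some $k\le\tau$ by Observation~\ref{obs:bound}. This proves Result~1.

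\begin{theorem}\label{thm:vc}
Given an $n$-vertex graph $G$ of vertex cover number $\tau$ and a vertex order $\prec$, a book embedding with order $\prec$ and $\fobt(G,\prec)$ pages can be computed in time $2^{\bigoh(\tau^3)}\cdot n$.
\end{theorem}

\subsection{Parameterization by the Pathwidth of the Vertex Ordering}

Let $C=\emptyset$. The only stop is $z=n+\frac12$, and $F_i$ consists of the edges with right endpoint $v_i$. Their left endpoints lie in $P_i$, so $|F_i|\le\kappa$. The set $P_{i+1}$ consists of those vertices of $P_i\cup\{v_i\}$ whose rightmost neighbor lies beyond $v_i$, so all guard sets can be listed in time $\bigoh(\kappa n)$.

Put $T_i=\{gz\mid g\in P_{i+1}\}$. Then $|T_i|\le\kappa$ and $F_i^*\subseteq T_{i-1}$. The only possible member of $T_i\setminus T_{i-1}$ is $v_iz$. It crosses no edge of $E_{i-1}$, because those edges lie entirely to the left of $v_i$. Hence~\eqref{eq:cond} holds. Applying Lemma~\ref{lem:sweep} for $k=1,2,\dots$ succeeds for some $k\le\kappa$ by Observation~\ref{obs:bound}. This proves Result~2.

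\begin{theorem}\label{thm:pw}
Given an $n$-vertex graph $G$ and a vertex order $\prec$ such that $(G,\prec)$ has pathwidth $\kappa$, a book embedding with order $\prec$ and $\fobt(G,\prec)$ pages can be computed in time $2^{\bigoh(\kappa^2)}\cdot n$.
\end{theorem}

\section{Algorithms for \textsc{Book Thickness}}\label{sec:free}

When the order is free, we guess an embedding of $\bigoh(\tau^3)$ vertices and check every other vertex separately.

\begin{theorem}\label{thm:free}
Given an $n$-vertex graph $G$ of vertex cover number $\tau$, a book embedding with $\bt(G)$ pages can be computed in time $2^{\bigoh(\tau^4\log\tau)}+\bigoh(\tau\cdot n)$.
\end{theorem}

\begin{proof}
Let $C$ be a minimum vertex cover. In a book embedding, say that an edge $cu$ with tip $u$ is \emph{backed} by an edge $cu'$ on the same page if $u\prec u'$ and $[u,u']$ contains no vertex of $C$. Equivalently, the second edge has the same page, the same shadow, and a tip further to the right. Inserting or deleting other vertices outside $C$ does not affect this relation.

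Let $C\subseteq W\subseteq V$. A vertex $u\notin W$ \emph{fits} a $k$-page embedding of $G[W]$ if that embedding extends to a $k$-page embedding of $G[W\cup\{u\}]$ in which every edge at $u$ is backed by an edge of $G[W]$.

\begin{claim}
We have $\bt(G)\le k$ if and only if there are a set $W\supseteq C$ with $|W\setminus C|\le k\tau(\tau+1)$ and a $k$-page embedding of $G[W]$ that every vertex outside $W$ fits.
\end{claim}

\begin{proof}[of the Claim]
Take a $k$-page embedding of $G$, and group its non-inner edges by shadow and page. There are at most $k\tau(\tau+1)$ groups. Let $W$ consist of $C$ and the rightmost tip of each group. Each edge at a vertex $u\notin W$ is backed by the edge of its group with the rightmost tip. So $u$ fits the induced embedding of $G[W]$.

Conversely, insert all vertices outside $W$ at once, each with the position and pages with which it fits. Vertices that choose the same position are ordered arbitrarily. The assignment is valid on $G[W]$ and on each $G[W\cup\{u\}]$, and no edge joins two vertices outside $W$. So if edges $e$ and $f$ cross on some page, they have distinct tips $u,v\notin W$, say with $u\prec v$. Let $f'$ be an edge of $G[W]$ that backs $f$. The edges $f$ and $f'$ have the same shadow, and both tips lie to the right of $u$. By Observation~\ref{obs:slide}, $e$ crosses this shadow and hence crosses $f'$. But $e$ and $f'$ share a page in $G[W\cup\{u\}]$, a contradiction.\qed
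\end{proof}

It remains to test the condition of the claim by brute force for $k=1,2,\dots$; we succeed for some $k\le\tau$ by Observation~\ref{obs:bound}. First, in time $\bigoh(\tau n)$, extract $G[C]$ and radix sort $V\setminus C$ into at most $2^\tau$ \emph{types} of vertices with equal neighborhoods. Permuting the vertices of a type is an automorphism of $G$ that fixes $C$. So it suffices to specify $W\setminus C$ by a list of $\bigoh(\tau^3)$ types, and there are $2^{\bigoh(\tau^4)}$ such lists. Each $G[W]$ has $\bigoh(\tau^3)$ vertices and $\bigoh(\tau^4)$ edges, which gives $2^{\bigoh(\tau^4\log\tau)}$ choices of order and page assignment. For each valid choice, we take one vertex outside $W$ from every type that has one, and try all of its at most $(|W|+1)\cdot k^\tau$ placements. If all these vertices fit, we reuse each placement for the other vertices of its type outside $W$. By the proof of the claim, this gives a $k$-page embedding of $G$, which we output in time $\bigoh(\tau n)$.\qed
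\end{proof}

Comparing $\bt(G)$ with a given $k$ yields Theorem~3 of~\cite{BGMN} in its original form, since $2^{\bigoh(\tau^4\log\tau)}=\tau^{\bigoh(\tau^4)}$ and $\tau\le2^\tau$.

\begin{corollary}
Given $G$ and $k$, one can decide whether $\bt(G)\le k$, and if so construct a $k$-page book embedding, in time $\bigoh(\tau^{\tau^{\bigoh(\tau)}}+2^\tau\cdot n)$.
\end{corollary}

\section{Conclusions and Open Problems}\label{sec:concl}

All three theorems rest on the fact that an earlier edge cannot distinguish two later edges with the same shadow. We counted shadows crudely. Since the shadows of one page do not cross each other, the two vertex cover algorithms admit better bounds. The first needs no change, and the second only needs a smaller limit on $|W|$.

\begin{proposition}[*]\label{prop:sharp}
The running times in Theorems~\ref{thm:vc} and~\ref{thm:free} can be replaced by $2^{\bigoh(\tau^2)}\cdot n$ and $2^{\bigoh(\tau^3\log\tau)}+\bigoh(\tau\cdot n)$, respectively.
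\end{proposition}

We do not know whether either problem can be solved in time $2^{o(\tau^2)}\cdot n^{\bigoh(1)}$. We also ask whether a small set like $W$ can take the place of the Ramsey argument for vertex integrity in~\cite{DFGS}.

\appendix

\section{Missing Proof of Section~\ref{sec:concl}}

\begin{proof}[of Proposition~\ref{prop:sharp}]
Let $C$ be a minimum vertex cover, and fix an order. The map that fixes $C$ and sends each $u\notin C$ to $u^*$ is non-decreasing, and it takes every edge to its shadow. So if two shadows cross, then so do the edges they come from. In a valid assignment, the shadows of one page therefore form a crossing-free set of chords on $q=2\tau+1$ points, namely $C$ and the stops. Such a set is an outerplanar graph and has at most $2q-3<4\tau$ chords.

In the claim of Section~\ref{sec:free} there are thus at most $4k\tau$ groups, and we may require $|W\setminus C|\le4k\tau$. Now $G[W]$ has $\bigoh(\tau^2)$ vertices and $\bigoh(\tau^3)$ edges, and the enumeration takes time $2^{\bigoh(\tau^3\log\tau)}$.

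For Theorem~\ref{thm:vc}, we count crossing-free sets with the classical bracket encoding of a page~\cite{Jacobson}. At each of the $q$ points, from left to right, write a closing bracket for every chord that ends there, then a dot, then an opening bracket for every chord that starts there. Matching the brackets recovers the set. The word has fewer than $5q$ symbols, so there are $2^{\bigoh(\tau)}$ such sets.

If $u^*=v^*$, then no stop and no vertex of $C$ lies between $u$ and $v$. Hence edges with the same shadow cross the same chords of the set $T$ from Section~\ref{sec:vc}. A record is therefore determined by the $k$ sets of shadows on the pages, which gives $|\RRR_i|=2^{\bigoh(k\tau)}$. A batch has at most $k^\tau\le2^{k\tau}$ assignments. With the records kept in a trie, each step of the sweep takes time $2^{\bigoh(k\tau)}$, and $k\le\tau$.\qed
\end{proof}

\end{document}
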